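\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremstar}{Theorem}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shJ}{\mathcal{J}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shR}{\mathcal{R}}
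\newcommand{\shT}{\mathcal{T}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hpd}{\natural}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}

\title{Homological projective duality for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homological projective duality (HPD) requires a Lefschetz decomposition, and such decompositions have mostly been found one family at a time. We construct them from minimal models of affine cones. For every smooth projective toric variety and every polarization, this gives a full exceptional Lefschetz collection of the greatest possible length. For a toric Fano variety of index $m$ the collection is rectangular of length $m$. We determine the homological projective dual in all these cases. We also prove that the categorical join of two toric varieties is commutative: it is the derived category of a toric orbifold. The construction of Lefschetz decompositions extends to complete intersections of nef divisors in toric varieties.
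\end{abstract}

\maketitle

\section{Introduction}

Much of projective geometry is a statement about affine cones. The cone over a join is the product of the cones, and the dual variety records the linear functions which have a critical point on the cone away from its vertex. Toric varieties are the largest class for which this picture has been worked out in detail. Their duals are the $A$-discriminants of Gelfand, Kapranov and Zelevinsky \cite{GKZ}.

Homological projective geometry has a duality \cite{K07} and a join \cite{KP}, and Jiang and Leung \cite{JL} showed that the first turns the second into a fiber product. Neither operation applies to a bare polarized variety. One must first find a Lefschetz decomposition of its derived category, and the results are only as strong as that decomposition is long. The trivial decomposition is always available, but its dual is just the universal hyperplane section. Good decompositions are known for special families, such as projective bundles, Veronese embeddings and some homogeneous spaces. For a general toric variety none was known.

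We supply the missing input, and compute both operations, for all smooth projective toric varieties. The guiding principle is that a Lefschetz decomposition is the categorical trace of a \emph{minimal model of the affine cone}. The simplest consequence is the following.

\begin{theoremstar}
Let $X$ be a smooth toric Fano variety with $K_X=-mH$. There is a subcategory $\shA\subset D(X)$, generated by an exceptional collection, such that
$$D(X)=\langle \shA,\ \shA(H),\ \ldots,\ \shA((m-1)H)\rangle .$$
\end{theoremstar}

\subsection{Cones and adjunction}
Let $X$ be a smooth projective toric variety and $H$ an ample divisor. The \emph{nef value} is the positive rational number
$$\tau=\min\{t\mid K_X+tH \text{ is nef}\}.$$
The cone $\Spec\bigoplus_{k\ge0} H^0(X,kH)$ is resolved by the total space of $\sO(-H)$, and this resolution is a minimal model exactly when $\tau\le 1$. Otherwise one lowers $t$ from $\tau$ to $1$ and follows the contractions and flips dictated by $K_X+tH$. The outcome is a toric orbifold $M$ with nef canonical class, projective over the cone. The group $\Gm$ acts on $M$. It has one fixed component for each step of the program, and one more if the program reaches $t=1$. We write $\fM=[M/\Gm]$. This smooth stack contains $X$ as an open substack.

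\subsection{Lefschetz decompositions}
A step which occurs at time $t$ will contribute rows of length $\lfloor t\rfloor$ or $\lceil t\rceil$ to a Lefschetz collection.

\begin{maintheorem}[See Thm.~\ref{thm:main}]
Let $X$ be a smooth projective toric variety and $H$ an ample divisor. There are objects $E_1,\dots,E_e\in D(X)$ and integers $\lceil\tau\rceil=\ell_1\ge\dots\ge\ell_e\ge1$ such that the objects
$$E_i(kH),\qquad 1\le i\le e,\quad 0\le k<\ell_i,$$
ordered first by $k$ and then by $i$, form a full exceptional collection. No Lefschetz decomposition of $(X,H)$ is longer. If $K_X+mH$ is nef but not big for some positive integer $m$, then all $\ell_i$ equal $m$, and no Lefschetz center has smaller rank.
\end{maintheorem}

The numbers $\ell_i$ are determined by formula \eqref{eq:rank}. For a Fano complete intersection in a toric variety we obtain a rectangular Lefschetz collection whose orthogonal is the category of matrix factorizations on a minimal model (Thm.~\ref{thm:ci}).

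\subsection{Duals and joins}
The same orbifold $M$ describes the two operations. Put $V^\vee=H^0(X,H)$.

\begin{theoremstar}[See Thm.~\ref{thm:hpd} and \ref{thm:join}]
Give polarized toric varieties the Lefschetz decompositions of the Main theorem.
\begin{enumerate}
\item The HPD category $X^\hpd$ is the singularity category of the universal hyperplane section of $\fM$, a divisor in $\fM\times\PP(V^\vee)$.
\item The categorical join of $X_1$ and $X_2$ is the derived category of the toric orbifold
$$J=\big[\big((M_1\times M_2)\setminus\{\text{fiber over the vertex}\}\big)/\Gm\big].$$
\end{enumerate}
\end{theoremstar}

Part (1) is a homological counterpart of the $A$-discriminant. In part (2), a category that is defined only as a semiorthogonal component turns out to be geometric.

\subsection{Strategy of proof}
The stack $\fM$ is stratified by the attracting sets of the fixed components, and $\fM\setminus X$ is stratified by the repelling sets. Suppose there are $s$ fixed components. The first stratification cuts $D(\fM)$ into pieces $\shD^{[u,v)}$ indexed by boxes in $\ZZ^s$. The second identifies $D(X)$ with a single box. Twisting by $H$ translates boxes, so slicing along the direction of translation produces blocks.

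The difficulty is that the sides of the box are used up at different times, so that there is no evident inclusion between consecutive blocks. Minimality of $M$ resolves this. It forces the sides to be used up in the order of the stratification, beginning with the open stratum. The later blocks are then supported on closed unions of strata, and they do not see the sides which have been used up.

\subsection{Earlier work}
The closest result is due to Ballard, Deliu, Favero, Isik and Katzarkov \cite{BDFIK}. They attach a Lefschetz decomposition and a Landau--Ginzburg dual to \emph{one} elementary wall crossing. The whole quotient on the far side of the wall then goes into the center. Here we let all the walls of a minimal model program contribute to a single Lefschetz decomposition, and this is what makes the Fano case rectangular. We use the window theorems of Halpern-Leistner \cite{HL}; see also \cite{BFK}. Kawamata \cite{Kaw} obtained full exceptional collections on toric varieties from the minimal model program, without a Lefschetz structure. The idea of studying HPD on a stack that extends $X$ over the vertex comes from \cite{BDFIK} and from Rennemo \cite{R,R2}, and our proof of Thm.~\ref{thm:hpd} is modelled on Orlov's theorem on graded singularities \cite{O}. Toric examples treated before include projective bundles \cite{K07}, Segre varieties \cite{BBF}, Veronese varieties \cite{K08,BDFIK} and certain blow-ups \cite{CT}. The divisibility of the Euler characteristic by the index, which our first theorem categorifies, follows from work of Hattori and Masuda \cite{HM}.

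Two limits should be stated. The method needs a smooth orbifold as minimal model, so it does not recover the known decompositions of Grassmannians. Also, when the decomposition is not rectangular, we prove that its length is optimal but not that its center is.

\subsection{Conventions}
We work over $\CC$, and projective toric varieties have positive dimension. We write $D(-)$ for the bounded derived category of coherent sheaves, $D_{qc}(-)$ for the unbounded quasi-coherent one, and $D_{sg}(-)=D(-)/\Perf(-)$. Functors are derived. In $\langle\shA,\mathcal B\rangle$ one has $\Hom^\bullet(\mathcal B,\shA)=0$. For a character $\chi$ of a torus, $\sO(\chi)$ is the line bundle whose invariant sections are the functions with $f(gx)=\chi(g)f(x)$. Its weight for a cocharacter $\lambda$ is $\langle\lambda,\chi\rangle$. Inequalities, minima and maxima of vectors are taken componentwise.

\section{Preliminaries}

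\subsection{Lefschetz decompositions and HPD}
A \emph{Lefschetz decomposition} of length $\ell$ with respect to $H$ is a semiorthogonal decomposition
$$D(X)=\langle\shA_0,\shA_1(H),\dots,\shA_{\ell-1}((\ell-1)H)\rangle,\qquad \shA_0\supset\dots\supset\shA_{\ell-1}\ne0 .$$
Its \emph{center} is $\shA_0$, and it is \emph{rectangular} if all $\shA_k$ coincide. If $X$ is smooth and projective, the components are automatically admissible.

Suppose that $H$ is pulled back along $X\to\PP(V)$, and let $\delta\colon\shH\hookrightarrow X\times\PP(V^\vee)$ be the universal hyperplane section. The \emph{HPD category} \cite{K07,P} is
$$X^\hpd=\{E\in D(\shH)\mid \delta_*E\in\shA_0\boxtimes D(\PP(V^\vee))\}.$$

\subsection{Categorical joins}\label{sec:joins}
Let $X_i\to\PP(V_i)$, $i=1,2$, have Lefschetz centers $\shA_0^{(i)}$. Consider
$$q\colon P=\PP_{X_1\times X_2}\big(\sO(-H_1)\oplus\sO(-H_2)\big)\to X_1\times X_2,$$
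which maps to $\PP(V_1\oplus V_2)$. The \emph{categorical join} $\shJ(X_1,X_2)$ is an admissible $\PP(V_1\oplus V_2)$-linear subcategory of $D(P)$. It has a Lefschetz decomposition with center $q^*(\shA^{(1)}_0\boxtimes\shA_0^{(2)})$ \cite[Thm.~3.21]{KP}. Hence it is the thick subcategory generated by the objects $q^*(A_1\boxtimes A_2)\otimes\sO(k)$ with $A_i\in\shA_0^{(i)}$ and $k\in\ZZ$. We use only this description.

\subsection{Windows}
Let a torus $G$ act on a smooth quasi-projective variety $U$. Given a cocharacter $\lambda$ and a connected component $Z$ of $U^\lambda$, the associated \emph{stratum} is
$$S=\{u\in U\mid \lim_{z\to0}\lambda(z)u\in Z\}.$$
Its \emph{width} $\eta\ge0$ is the $\lambda$-weight of $\det N^\vee_{S/U}$ along $Z$. We call $(\lambda_1,Z_1),\dots,(\lambda_s,Z_s)$ a \emph{KN sequence} if the strata $S_j$ are disjoint and $S_1\cup\dots\cup S_j$ is closed for every $j$. For $F\in D([U/G])$, let $\wt_j(F)$ be the finite set of $\lambda_j$-weights of the cohomology sheaves of $F|_{Z_j}$.

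\begin{theorem}[{Halpern-Leistner \cite[Thm.~2.10 and \S3]{HL}}]\label{thm:HL}
Fix a KN sequence and $w\in\ZZ^s$, and let $U'=U\setminus\bigcup_jS_j$.
\begin{enumerate}
\item Restriction is an equivalence from $\{F\mid \wt_j(F)\subset[w_j,w_j+\eta_j)\text{ for all }j\}$ to $D([U'/G])$.
\item If $\wt_j(F)\ge w_j$ and $\wt_j(F')<w_j+\eta_j$ for all $j$, then restriction to $[U'/G]$ is bijective on $\Hom^\bullet(F,F')$.
\item If $U'=\emptyset$, then
$$D([U/G])=\big\langle\{F\mid\wt_j(F)<w_j+\eta_j\text{ for all }j\},\ \{F\mid \wt_j(F)\ge w_j\text{ for all }j\}\big\rangle.$$
\item Pulling back along $S_1\to Z_1$ and pushing forward to $U$ identifies the weight $w_1$ part of $D([Z_1/G])$ with the category of objects $F$ supported on $S_1$ such that $\wt_1(F)\subset[w_1,w_1+\eta_1]$.
\end{enumerate}
\end{theorem}

We also use a standard fact about the quotient of a quasi-projective scheme by a linearized action of a diagonalizable group. The powers of a linearized ample bundle, twisted by characters, are compact generators of $D_{qc}$. They therefore generate $\Perf$ as a thick subcategory \cite{N}.

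\subsection{Toric quotients}\label{sec:toric}
Let a torus $T$ of rank $\rho$ act on $\Aff^r$ with weights $d_1,\dots,d_r$. For $x\in\Aff^r$ and a real character $\theta$, put
$$C(x)=\sum_{x_i\neq0}\RR_{\ge0}\,d_i,\qquad \Aff^r(\theta)=\{x\mid\theta\in C(x)\}.$$
Every face of $C(x)$ has the form $C(x')$. Call $\theta$ \emph{generic} if it lies in no $C(x)$ of dimension less than $\rho$. A generic $\theta$ is interior to every $C(x)$ that contains it, and $[\Aff^r(\theta)/T]$ is then a smooth toric Deligne--Mumford stack.

\begin{lemma}\label{lem:fec}
If $\theta$ is generic and the $d_i$ lie in an open half-space, then $D([\Aff^r(\theta)/T])$ has a full exceptional collection.
\end{lemma}
\begin{proof}
The coarse space is projective. If $T$ acts faithfully, the claim is Kawamata's theorem \cite{Kaw}. In general, decompose the category according to the characters of the finite kernel of the action. Each of them extends to $T$, so each summand is equivalent to the category for the faithful quotient of $T$.
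\end{proof}

A smooth projective toric variety $X$ has a Cox presentation \cite{CLS}. In it, $\Pic X$ is the character group of $T$, and $K_X=-\sum d_i$. Every ample real class $\theta$ is generic, the set $\Aff^r(\theta)$ does not depend on it, and $X=\Aff^r(\theta)/T$. The nef cone is the intersection of the $C(x)$ for $x$ in this set. The effective cone is spanned by the $d_i$, which lie in an open half-space. Nef line bundles on $X$ are globally generated, and ample ones are very ample.

\section{Minimal cones}

\subsection{Definition}
Let a torus $G$ act on a smooth connected quasi-projective variety $U$, and let $H$ be a character of $G$.

\begin{definition}\label{def:cone}
The stack $\fM=[U/G]$ is a \emph{minimal cone} if it is given pairs $(\lambda_j,Z_j)$, $1\le j\le s$, with the following properties.
\begin{itemize}
\item[(C1)] $(\lambda_1,Z_1),\dots,(\lambda_s,Z_s)$ is a KN sequence whose strata $S_j^+$ cover $U$. Denote the widths by $a_j$.
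\item[(C2)] $(\lambda_s^{-1},Z_s),\dots,(\lambda_1^{-1},Z_1)$ is a KN sequence. Denote the strata by $S_j^-$ and the widths by $b_j$.
\item[(C3)] The numbers $h_j=\langle\lambda_j,H\rangle$ are positive, and with $\mu_j=b_j-a_j$ and $t_j=\mu_j/h_j$ one has
$$t_1\ge t_2\ge\dots\ge t_s\ge1 .$$
\end{itemize}
Its \emph{base} is the open substack $X=[U^\circ/G]$, where $U^\circ=U\setminus\bigcup_jS_j^-$.
\end{definition}

The number $\mu_j$ is the $\lambda_j$-weight of the anticanonical bundle along $Z_j$. The next example explains the name.

\begin{example}\label{ex:smooth}
Suppose that the affine cone over a polarized smooth projective variety $X$ has a projective $\Gm$-equivariant resolution $U$ which is an isomorphism off the vertex and has nef canonical class. Let $H$ and all $\lambda_j$ be the identity of $\Gm$, and let the $Z_j$ be the fixed components. Order them by increasing weight of $K_U+\eps A$, where $A$ is ample and $0<\eps\ll1$. This class is ample, so the two Bia\l ynicki-Birula decompositions satisfy (C1) and (C2). The $\mu_j$ are non-increasing by the choice of order. The last stratum is open, so $\mu_s\ge1$. Thus $[U/\Gm]$ is a minimal cone with base $X$.
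\end{example}

\subsection{Boxes}
Fix a minimal cone. Weights will always be taken with respect to the $\lambda_j$. For $u\le v$ in $\ZZ^s$, define subcategories of $D(\fM)$ by
\begin{gather*}
\shD^{\ge u}=\{F\mid\wt_j(F)\ge u_j\text{ for all }j\},\qquad
\shD^{<v}=\{F\mid\wt_j(F)<v_j+a_j\text{ for all }j\},\\
\shD^{[u,v)}=\shD^{\ge u}\cap\shD^{<v}.
\end{gather*}
Twisting by $H$ adds $h=(h_j)$ to the indices. By (C1) and Thm.~\ref{thm:HL}(3),
\begin{equation}\label{eq:baric}
D(\fM)=\langle\shD^{<v},\shD^{\ge v}\rangle\qquad\text{for every }v\in\ZZ^s.
\end{equation}
Let $\iota\colon X\hookrightarrow\fM$ be the inclusion. Apply Thm.~\ref{thm:HL}(1),(2) to the sequence in (C2), with $w_j=1-b_j$. Since $b=\mu+a$, we obtain
\begin{gather}
\iota^*\colon\shD^{[0,\mu)}\xrightarrow{\ \sim\ }D(X),\label{eq:window}\\
\Hom^\bullet_{\fM}(F,F')\xrightarrow{\ \sim\ }\Hom^\bullet_X(\iota^*F,\iota^*F')\qquad\text{for }F\in\shD^{<\mu},\ F'\in\shD^{\ge0}.\label{eq:quant}
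\end{gather}

\begin{lemma}\label{lem:box}
\leavevmode
\begin{enumerate}
\item If $u\le v\le w$, then $\shD^{[u,w)}=\langle\shD^{[u,v)},\shD^{[v,w)}\rangle$.
\item Suppose that $u_j=v_j$ for all $j>q$. Then $\shD^{[u,v)}$ consists of the objects $F$ supported on $S_1^+\cup\dots\cup S_q^+$ such that $\wt_j(F)\subset[u_j,v_j+a_j)$ for $j\le q$. In particular it does not depend on the $u_j$ with $j>q$.
\item If $v-u$ is the $j$-th basis vector, then $\shD^{[u,v)}$ is equivalent to the weight $u_j$ part of $D([Z_j/G])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F\in\shD^{[u,w)}$, and let $F'\to F\to F''$ be its triangle for \eqref{eq:baric}, with $F'\in\shD^{\ge v}$ and $F''\in\shD^{<v}$. Both $F'$ and $F$ lie in $\shD^{\ge u}$, hence so does $F''$. Both $F$ and $F''$ lie in $\shD^{<w}$, hence so does $F'$.

(2) The open set $\bigcup_{j>q}S_j^+$ is covered by the KN sequence $(\lambda_j,Z_j)_{j>q}$. The restriction of $F\in\shD^{[u,v)}$ to this set belongs to both components of the decomposition in Thm.~\ref{thm:HL}(3), so it vanishes. Conversely, an object vanishing there has no weights at $Z_j$ for $j>q$.

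(3) Apply Thm.~\ref{thm:HL}(1) to the first $j-1$ strata. It shows that removing them does not change $\shD^{[u,v)}$, so we may assume $j=1$. The claim now follows from part (2) and Thm.~\ref{thm:HL}(4).
\end{proof}

\subsection{The Lefschetz decomposition of the base}
For $k\ge0$ put
$$c^{(k)}=\min\big(h,\max(0,\mu-kh)\big)\in\ZZ^s .$$
By (C3) we have $\mu\ge h=c^{(0)}\ge c^{(1)}\ge\cdots$, and $c^{(k)}=0$ exactly when $k\ge t_1$.

\begin{theorem}\label{thm:cone}
The base of a minimal cone has a Lefschetz decomposition of length $\lceil t_1\rceil$ with respect to $H$, whose components are
$$\shA_k=\iota^*\shD^{[0,c^{(k)})}\simeq\shD^{[0,c^{(k)})}.$$
\end{theorem}

\begin{proof}
The categories $\shD^{[0,c^{(k)})}$ form a decreasing chain inside $\shD^{[0,\mu)}$, so $\iota^*$ is fully faithful on them by \eqref{eq:window}. They are nonzero for $k<t_1$ by Lem.~\ref{lem:box}(1),(3).

Put $\ell=\lceil t_1\rceil$ and $w^{(k)}=\min(kh,\mu)$. Then $0=w^{(0)}\le\dots\le w^{(\ell)}=\mu$, and Lem.~\ref{lem:box}(1) gives
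$$\shD^{[0,\mu)}=\big\langle\shD^{[w^{(0)},w^{(1)})},\dots,\shD^{[w^{(\ell-1)},w^{(\ell)})}\big\rangle .$$
Fix $k$. By (C3), the indices with $t_j>k$ form an initial segment $\{1,\dots,q\}$. For $j\le q$ we have $w_j^{(k)}=kh_j$ and $w_j^{(k+1)}=kh_j+c_j^{(k)}$. For $j>q$ we have $w^{(k)}_j=w^{(k+1)}_j$ and $c_j^{(k)}=0$. By Lem.~\ref{lem:box}(2), the position of these empty sides is irrelevant. Therefore
$$\shD^{[w^{(k)},w^{(k+1)})}=\shD^{[kh,\,kh+c^{(k)})}=\shD^{[0,c^{(k)})}\otimes\sO(kH).$$
Applying \eqref{eq:window} finishes the proof.
\end{proof}

\subsection{Toric minimal cones}\label{sec:construction}
Let $T$ act on $\Aff^r$ as in \S\ref{sec:toric}, let $K=-\sum d_i$, and let $H$ be a generic character with $\Aff^r(H)\ne\emptyset$. The quotient is not assumed to be projective. We follow the ray
$$\theta(t)=K+tH+\eps,\qquad t\ge1,$$
where the small rational character $\eps$ is chosen as follows.

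Consider the finitely many hyperplanes spanned by weights; for $\rho=1$ the only one is $\{0\}$. We require that the line $\theta(\RR)$ meet no intersection of two of them, and that $\theta(1)$ lie on none. The line then misses every $C(x)$ of dimension at most $\rho-2$. It meets only those hyperplanes which do not contain $H$. Write such a hyperplane as $\lambda^\perp$, with $\lambda$ primitive and $\langle\lambda,H\rangle>0$. The crossing occurs at time
$$t'(\lambda)=t(\lambda)-\frac{\langle\lambda,\eps\rangle}{\langle\lambda,H\rangle},\qquad\text{where}\quad t(\lambda)=\frac{\langle\lambda,-K\rangle}{\langle\lambda,H\rangle}.$$
We take $\eps$ so small that every strict inequality among the numbers $t(\lambda)$ and $1$ remains true for the $t'(\lambda)$ and $1$.

Let $t'_1>\dots>t'_{s-1}>1$ be the times at which the ray meets some $C(x)$ of dimension $\rho-1$. Let $\lambda_1,\dots,\lambda_{s-1}$ be the corresponding cocharacters, and put $t_s'=1$.

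Now add a coordinate $p$, and let $G=T\times\Gm$ act on $\Aff^r\times\Aff^1$ factor by factor. Let $\lambda_s$ be the second factor. Extend $H$ to $G$ by $(g,z)\mapsto H(g)z$. To a point $(x,p)$ attach the closed interval
$$I(x,p)=\begin{cases}\{t\ge1\mid\theta(t)\in C(x)\},&p\ne0,\\ \{t=1\mid\theta(t)\in C(x)\},&p=0.\end{cases}$$
It can only shrink under specialization. Hence
$$U=\{(x,p)\mid I(x,p)\neq\emptyset\}$$
is open. Put $Z_j=U^{\lambda_j}$. Each $Z_j$ is open in a linear subspace. Only $Z_s$ can be empty, and in that case we omit it.

\begin{proposition}\label{prop:toric}
The stack $\fM=[U/G]$ is a minimal cone with base $[\Aff^r(H)/T]$. One has $t_j=t(\lambda_j)$ for $j<s$, and $t_s=h_s=1$.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:strata}
S_j^+=\{\min I=t_j'\},\qquad S_j^-=\{\max I=t'_j\},
\end{equation}
and that every finite endpoint of a nonempty interval $I(x,p)$ is one of the $t'_j$.

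First let $j=s$. The limit $(x,0)$ of $(x,p)$ lies in $U$ if and only if $1\in I(x,p)$, which gives $S_s^+$. The character $\theta(1)$ is generic, so $\max I=1$ forces $p=0$. This gives $S_s^-=Z_s$.

Next let $j<s$. If $(x,p)\in Z_j$, then $C(x)\subset\lambda_j^\perp$. Hence $I=\{t'_j\}$ and $p\ne0$. If $(x,p)\in S_j^+$, then $C(x)$ lies in the half-space $\lambda_j\ge0$ and contains $\theta(t'_j)$. Since $\langle\lambda_j,\theta(t)\rangle$ increases with $t$, we get $\min I=t'_j$.

Conversely, suppose that $\min I(x,p)=t'>1$. Then $p\neq0$, and $\theta(t')$ is not an interior point of $C(x)$. By the choice of $\eps$, it lies in the relative interior of a face of dimension $\rho-1$, possibly $C(x)$ itself. So $t'=t'_j$ for some $j<s$, and this face is $C(x)\cap\lambda_j^\perp$. If $C(x)$ met the half-space $\lambda_j<0$, it would contain $\theta(t)$ for $t$ slightly less than $t'$. Thus $C(x)$ lies in $\lambda_j\ge0$, and $(x,p)$ flows to a point of $Z_j$. The argument for $S_j^-$ is the same with the signs reversed. This proves the claim.

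The sets $\{\min I\ge t\}$ and $\{\max I\le t\}$ are closed in $U$. So \eqref{eq:strata} gives (C1) and (C2). For $j<s$ we have $\mu_j=\sum_i\langle\lambda_j,d_i\rangle=\langle\lambda_j,-K\rangle$, while $a_s=0$ and $b_s=h_s=1$. Condition (C3) now follows from $t'_1>\dots>t'_s=1$ and the smallness of $\eps$.

Finally, $U^\circ$ is the set where $I$ is unbounded. As $H$ is generic, this means $p\ne0$ and $H\in C(x)$. So $[U^\circ/G]=[\Aff^r(H)/T]$, and the two meanings of $\sO(H)$ agree there.
\end{proof}

We write $B_j=[Z_j/(G/\lambda_j)]$. For $j<s$ this is the quotient of $(\Aff^r)^{\lambda_j}$ by $T/\lambda_j$ at the generic character $\theta(t'_j)\in\lambda_j^\perp$. The last one is $B_s=[\Aff^r(\theta(1))/T]$. Since $\lambda_j$ is primitive, it splits off from $G$. So every weight part of $D([Z_j/G])$ is equivalent to $D(B_j)$.

\begin{remark}\label{rmk:M}
Let $M=[U/\ker H]$, so that $\fM=[M/\Gm]$. The torus $\ker H\simeq T$ acts on $p$ with weight $-H$, and its canonical character is $K+H$. By definition $U$ is the semistable locus for the generic character $K+H+\eps$. Thus $M$ is a toric orbifold, projective over the affine cone, and $K_M$ is nef for small $\eps$. It is the minimal model described in the introduction.
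\end{remark}

\section{Main results}

\subsection{Lefschetz collections on toric varieties}
Apply \S\ref{sec:construction} to the Cox presentation of a smooth projective toric variety $X$ and an ample class $H$, with $\eps$ sufficiently small.

\begin{theorem}[Main theorem]\label{thm:main}
The resulting Lefschetz decomposition of $D(X)$ has the following properties.
\begin{enumerate}
\item There is an exceptional collection $E_1,\dots,E_{e_0}$ such that $\shA_k=\langle E_1,\dots,E_{e_k}\rangle$ for all $k$, where
\begin{equation}\label{eq:rank}
e_k=\sum_j\min\big(h_j,\max(0,\mu_j-kh_j)\big)\cdot\rank K_0(B_j).
\end{equation}
\item Its length is $\lceil\tau\rceil$. Every Lefschetz decomposition of $(X,H)$ has length at most $\lceil\tau\rceil$.
\item Suppose that $K_X+mH$ is nef and not big for a positive integer $m$; for instance, that it is zero. Then the decomposition is rectangular of length $m$. Its center has rank $\chi_{\rm top}(X)/m$, which is the least possible.
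\end{enumerate}
\end{theorem}

\begin{proof}
(1) Join $0$ to $c^{(0)}$ by an increasing lattice path passing through all the $c^{(k)}$. By Lem.~\ref{lem:box}(1),(3), this path decomposes $\shA_0$, with one component $D(B_j)$ for each step in direction $j$. The steps up to $c^{(k)}$ generate $\shA_k$. Each $D(B_j)$ has a full exceptional collection by Lem.~\ref{lem:fec}.

(2) We have $\tau=\max t(\lambda)$, where $\lambda^\perp$ runs over the facets of the nef cone. The line $\theta$ leaves the nef cone at $\tau'=\max t'(\lambda)$, the maximum being over the same facets. For $t>\tau'$ the class $\theta(t)$ is ample, hence generic, while $\theta(\tau')$ lies in a facet of some $C(x)$. If $\tau'>1$, it follows that $t'_1=\tau'$ and $t_1=\tau$. If $\tau'<1$, then $s=1$ and $0<\tau\le1=t_1$. In both cases $\lceil t_1\rceil=\lceil\tau\rceil$.

For the upper bound we use a base locus argument as in \cite{KO}. Take any Lefschetz decomposition, and a nonzero object $E$ of its $k$-th component, where $k\ge1$. Then $E$ also lies in the center, so $\Hom^\bullet(E(kH),E)=0$. By Serre duality, $\Hom(E,E(K_X+kH))=0$. If $k\ge\tau$, then $K_X+kH$ is globally generated. Multiplication by a section that does not vanish at some point of the support of $E$ is then a nonzero morphism. Hence $k<\tau$.

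(3) For $t<m$ the class $K_X+tH$ is outside the effective cone, since otherwise $K_X+mH$ would be big. In particular $\tau=m$. The case $m=1$ is trivial, so let $m\ge2$. Each $\theta(t'_j)$ with $Z_j\neq\emptyset$ is effective. The effective cone is closed, and the possible values of $t_j$ form a finite set independent of $\eps$. So for small $\eps$ the class $K_X+t_jH$ is effective too, and $t_j\ge m$. Thus $Z_s=\emptyset$, and all other $t_j$ equal $m$. It follows that $c^{(k)}=h$ for $0\le k<m$. The assertion about ranks follows from (2) and $\rank K_0(X)=\chi_{\rm top}(X)$.
\end{proof}

To recover the statement in the introduction, put $e=e_0$ and $\ell_i=\#\{k\mid e_k\ge i\}$.

\begin{example}
Let $X$ be the blow-up of $\PP^5$ at a point, with hyperplane class $L$ and exceptional divisor $E$, and let $H=2L-E$. Then $K_X+tH=(2t-6)L+(4-t)E$. There are two walls, with $(h_1,\mu_1)=(1,4)$ and $(h_2,\mu_2)=(2,6)$, and both $B_j$ are points. The ranks $e_k$ are $(3,3,3,1)$. The $\PP^1$-bundle structure of $X$ gives only $(5,5)$, and the first wall alone gives $(7,1,1,1)$.
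\end{example}

\begin{example}
Let $X_1$ be a smooth toric Fano variety of Picard number $\rho$. Repeat each Cox coordinate $m$ times and take the quotient at $H=-K_{X_1}$. This is the simplicial wedge construction. It gives a smooth toric Fano variety $X_m$ with $K_{X_m}=-mH$, whose Lefschetz center has rank $m^{\rho-1}\chi_{\rm top}(X_1)$. If $X_1$ is the del Pezzo surface of degree six, then $X_m$ has dimension $6m-4$ and no extremal contraction of fiber type. So it is not a projective bundle, yet it has a rectangular collection with $m$ blocks of $6m^3$ objects.
\end{example}

\begin{remark}
Suppose that $K_X=-mH$ and that $d$ divides $m$. By \cite{K19}, the restrictions of $m-d$ consecutive blocks to a smooth member of $|dH|$ have as orthogonal a Calabi--Yau category, possibly zero, of dimension $\dim X+1-2m/d$. Favero and Kelly \cite{FK} obtain Calabi--Yau categories for toric hypersurfaces in another way, from Landau--Ginzburg models.
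\end{remark}

\subsection{The homological projective dual}
Let $\fM$ be any minimal cone whose base $X$ is a smooth projective variety. Let $V^\vee\subset H^0(\fM,\sO(H))$ be a subspace which generates $\sO(H)$ on $X$. The tautological section of $\sO(H)\boxtimes\sO(1)$ defines a divisor
$$\delta\colon\fH\hookrightarrow\fM\times\PP(V^\vee),$$
which contains $\shH$ as an open substack. In the toric case take $V^\vee=H^0(X,H)$, with its basis of Cox monomials $x^\alpha$. The equation of $\fH$ is then $p\sum_\alpha y_\alpha x^\alpha=0$.

\begin{theorem}\label{thm:hpd}
For the Lefschetz decomposition of Thm.~\ref{thm:cone} there is a $\PP(V^\vee)$-linear equivalence
$$X^\hpd\simeq D_{sg}(\fH).$$
\end{theorem}

\begin{proof}
The product $\fM\times\PP(V^\vee)$ is again a minimal cone. On it we write
$$\shK_{\ge k}=\shD^{\ge kh},\qquad\shK_{\le k}=\shD^{<(k+1)h},\qquad \shK_k=\shK_{\ge k}\cap\shK_{\le k}.$$
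By \eqref{eq:baric} the $\shK_k$ are semiorthogonal, and every object has finitely many nonzero components. We write $\iota$ for the open inclusions of both $X\times\PP(V^\vee)$ and $\shH$. Beilinson's decomposition of $D(\PP(V^\vee))$ is compatible with weights, so
\begin{equation}\label{eq:K0}
\iota^*\shK_0=\shA_0\boxtimes D(\PP(V^\vee)).
\end{equation}
Let $F\{1\}$ denote the twist of $F$ by $\sO(H)\boxtimes\sO(1)$, so that $\shK_k\{1\}=\shK_{k+1}$. We have $\delta^!F=\delta^*F\{1\}[-1]$, and there are triangles
\begin{equation}\label{eq:div}
F\{-1\}\to F\to\delta_*\delta^*F,\qquad \delta_*\delta^!F\to F\to F\{1\}.
\end{equation}
We compare both sides of the theorem with
$$\shN=\{C\in D(\fH)\mid\delta_*C\in\shK_0\}.$$

\medskip\noindent\emph{Step 1: $\shN\simeq D_{sg}(\fH)$.}
Let $\shP_{\le0}$ and $\shP_{\ge1}$ be the triangulated subcategories generated by $\delta^*\shK_{\le0}$ and $\delta^*\shK_{\ge1}$. We claim that
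\begin{equation}\label{eq:sodH}
D(\fH)=\langle\shP_{\le0},\ \shN,\ \shP_{\ge1}\rangle .
\end{equation}
The functor $\delta_*$ sends the first two components to $\shK_{\le0}$, so they receive no morphisms from $\shP_{\ge1}$. Since $\delta^*\shK_{\le0}=\delta^!\shK_{\le-1}$, adjunction also gives $\Hom^\bullet(\shN,\shP_{\le0})=0$.

For generation, let $C\in D(\fH)$ and suppose that $\delta_*C\in\shK_{\le k}$ with $k\ge1$. Let $F\to\delta_*C$ be its component in $\shK_k$, and let $C'$ be the cone of the adjoint map $\delta^*F\to C$. By \eqref{eq:div} and the octahedral axiom, $\delta_*C'$ is the cone of a morphism from $F\{-1\}[1]$ to the cone of $F\to\delta_*C$. Hence $\delta_*C'\in\shK_{\le k-1}$. Repeating this, we reduce modulo $\shP_{\ge1}$ to the case $\delta_*C\in\shK_{\le0}$.

Now suppose in addition that $\delta_*C\in\shK_{\ge k}$ with $k\le-1$. Let $\delta_*C\to F$ be its component in $\shK_k$, and let $C'$ be the fiber of $C\to\delta^!F$. In the same way $\delta_*C'\in\shK_{\ge k+1}\cap\shK_{\le0}$, and $\delta^!F\in\shP_{\le0}$. After finitely many steps we reach $\shN$. This proves \eqref{eq:sodH}.

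The two outer components consist of perfect complexes. Together they generate $\Perf(\fH)$ as a thick subcategory, because restrictions of line bundles do. So $\shN\to D_{sg}(\fH)$ is an equivalence.

\medskip\noindent\emph{Step 2: $\iota^*\colon\shN\simeq X^\hpd$.}
By \eqref{eq:K0}, $\iota^*$ maps $\shN$ into $X^\hpd$. Let $\shL\subset D_{qc}(\fM\times\PP(V^\vee))$ and $\shL'\subset D_{qc}(\fH)$ be the localizing subcategories generated by $\shK_{\le0}$ and $\delta^*\shK_{\le0}$. They are generated by compact objects, so their inclusions have right adjoints $\Gamma$ and $\Gamma'$ \cite{N}. We have $\delta_*\shL'\subset\shL$ by \eqref{eq:div}, and $\delta_*(\shL'^\perp)\subset\shL^\perp$ by adjunction. Hence
$$\delta_*\Gamma'\simeq\Gamma\delta_*.$$
Since $h\le\mu$, formula \eqref{eq:quant} shows that for $F\in\shK_0$ the cone of $F\to\iota_*\iota^*F$ lies in $\shL^\perp$. Therefore
\begin{equation}\label{eq:coloc}
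\Gamma\iota_*\iota^*F\simeq F\qquad\text{for }F\in\shK_0.
\end{equation}

The functor $\delta_*$ detects isomorphisms and commutes with $\iota_*$ and $\iota^*$. So every $C\in\shN$ lies in $\shL'$ and satisfies $\Gamma'\iota_*\iota^*C\simeq C$. For $C_1,C_2\in\shN$ we get
$$\Hom^\bullet(C_1,C_2)=\Hom^\bullet(C_1,\iota_*\iota^*C_2)=\Hom^\bullet(\iota^*C_1,\iota^*C_2).$$
This is full faithfulness.

Finally let $E\in X^\hpd$, and write $\delta_*E=\iota^*F$ with $F\in\shK_0$. Put $C=\Gamma'\iota_*E$. By \eqref{eq:coloc}, $\delta_*C\simeq F$. Thus $C$ is bounded and coherent, and it lies in $\shN$. The natural map $\iota^*C\to E$ becomes an isomorphism after applying $\delta_*$, so it is an isomorphism.

Both equivalences commute with tensoring by objects of $D(\PP(V^\vee))$.
\end{proof}

\subsection{Categorical joins are commutative}
Let $X_i\subset\PP(V_i)$, $i=1,2$, be smooth projective toric varieties embedded by complete linear systems $|H_i|$. Let $\fM_i=[M_i/\Gm]$ be their minimal cones. The sections $px^\alpha$ define maps $M_i\to V_i$ which vanish exactly outside $U_i^\circ$. Put
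$$J=\big[\{(u_1,u_2)\in M_1\times M_2\mid\text{the image in }V_1\oplus V_2\text{ is nonzero}\}/\Gm\big].$$
By Rmk.~\ref{rmk:M}, this is a toric orbifold which maps birationally onto the classical join of $X_1$ and $X_2$.

\begin{theorem}\label{thm:join}
For the Lefschetz decompositions of Thm.~\ref{thm:main} there is a $\PP(V_1\oplus V_2)$-linear equivalence
$$\shJ(X_1,X_2)\simeq D(J).$$
\end{theorem}

\begin{proof}
We place $P$ and $J$ in one stack. Let
$$q\colon\fP=\PP_{\fM_1\times\fM_2}\big(\sO(-H_1)\oplus\sO(-H_2)\big)\to\fM_1\times\fM_2 .$$
The preimage of $X_1\times X_2$ is the variety $P$ of \S\ref{sec:joins}. The complement of the two sections of $q$ is $\fM_{12}=[(M_1\times M_2)/\Gm]$. Let $\fP^\circ$ be the open substack on which the sections $V_1^\vee\oplus V_2^\vee$ of $\sO(1)$ do not all vanish. It maps to $\PP(V_1\oplus V_2)$, it contains $P$, and it meets $\fM_{12}$ in $J$.

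Take objects $A_i,A_i'\in\shD^{[0,h)}\subset D(\fM_i)$, and put $F=q^*(A_1\boxtimes A_2)$ and $F'=q^*(A'_1\boxtimes A'_2)$. For $k\ge0$,
$$\Hom^\bullet_{\fP}(F,F'(k))=\bigoplus_{\substack{k_1+k_2=k\\k_1,k_2\ge0}}\Hom^\bullet_{\fM_1}(A_1,A_1'(k_1H_1))\otimes\Hom^\bullet_{\fM_2}(A_2,A'_2(k_2H_2)).$$
On $P$ the same formula holds with $X_i$ in place of $\fM_i$, and the terms agree by \eqref{eq:quant}. On $\fM_{12}$ it holds without the condition $k_1,k_2\ge0$, and the extra terms vanish by \eqref{eq:baric}. So restriction from $\fP$ to either $P$ or $\fM_{12}$ is bijective on $\Hom^\bullet(F,F'(k))$ for all $k\ge0$.

Let $\sigma$ be a nonconstant monomial in the coordinates of $V_1\oplus V_2$. On any of these three stacks, morphisms over the open set $\sigma\ne0$ are computed as the colimit of the groups above under multiplication by $\sigma$. So the two restrictions are bijective over $\sigma\neq0$, for every twist $k\in\ZZ$. By Mayer--Vietoris, the restrictions from $\fP^\circ$ to $P$ and to $J$ are bijective on $\Hom^\bullet(F,F'(k))$ for all $k\in\ZZ$.

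Let $\shT\subset D(\fP^\circ)$ be the thick subcategory generated by all the objects $F(k)$. It is linear over $\PP(V_1\oplus V_2)$, and we have shown that both functors
$$D(P)\longleftarrow\shT\longrightarrow D(J)$$
are fully faithful. Their images are thick, since $\shT$ is idempotent complete. The left image is $\shJ(X_1,X_2)$ by \S\ref{sec:joins}. By \eqref{eq:baric}, the twists of $\shD^{[0,h)}$ by multiples of $H_i$ generate $D(\fM_i)$. On $J$ we have $\sO(H_1)\simeq\sO(H_2)\simeq\sO(1)$. Hence the right image contains the line bundles attached to all pairs of characters. These generate $D(J)$, because $J$ is the quotient of a smooth quasi-affine variety by a diagonalizable subgroup of $G_1\times G_2$.
\end{proof}

\subsection{Complete intersections}
Let $X$ be a smooth projective toric variety and $D_1,\dots,D_c$ nef divisors. Let $Z\subset X$ be a smooth complete intersection of sections $f_i\in H^0(X,D_i)$. Add to the Cox coordinates variables $v_i$ of weights $-D_i$, and put $W=\sum v_if_i$. An auxiliary $\Gm$ scales the $v_i$, and $\MF(-,W)$ denotes the category of matrix factorizations that are graded with respect to it. We need two known facts.
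\begin{enumerate}
\item[(a)] For the total space $Y$ of $\bigoplus\sO(-D_i)$ there is an equivalence $D(Z)\simeq\MF(Y,W)$, compatible with twists by line bundles on $X$ \cite{I,S}.
\item[(b)] The passage from perfect complexes to graded matrix factorizations extends to a functor on categories linear over $[\Aff^1/\Gm]$. This functor preserves semiorthogonal decompositions \cite[\S1]{HLP}.
\end{enumerate}

\begin{theorem}\label{thm:ci}
Suppose that $K_X+\sum D_i=-mH$ with $H$ ample and $m\ge2$. Then
$$D(Z)=\langle\shR,\ \shA,\ \shA(H),\dots,\shA((m-1)H)\rangle .$$
In the notation of \S\ref{sec:construction} for $\Aff^{r+c}$, the category $\shA$ has a semiorthogonal decomposition with $h_j$ copies of $\MF(B_j,W)$ for each $j<s$, and $\shR\simeq\MF(B_s,W)$. Here $B_s$ is the quotient of $\Aff^{r+c}$ at a generic perturbation of its canonical character.
\end{theorem}

\begin{proof}
If $H\in C(x,v)$, then $C(x)$ contains the sum of $H$ and a nef class. That sum is ample, so $x\in\Aff^r(H)$. Hence $H$ is generic for $\Aff^{r+c}$, and the quotient is $Y$. The canonical character is $K=-mH$, so $t_j=m$ for all $j<s$, and $\theta(1)=(1-\frac1m)K+\eps$.

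Add the auxiliary $\Gm$ to the torus $G$. This affects none of (C1)--(C3). Thm.~\ref{thm:cone} gives a Lefschetz decomposition of $D([Y/\Gm])$ with $\shA_1=\dots=\shA_{m-1}$. By Lem.~\ref{lem:box}, $\shA_1$ has $h_j$ components $D([B_j/\Gm])$ for each $j<s$, and $\shA_0=\langle\shA_1,D([B_s/\Gm])\rangle$.

The function $W$ and the auxiliary character have weight zero for every $\lambda_j$. So all these subcategories and equivalences are linear over $[\Aff^1/\Gm]$ via $W$. Apply (b) and (a), and mutate the component $\MF(B_s,W)$ to the left.
\end{proof}

For a cubic fourfold, $B_s=[\Aff^6/\mu_3]$, and we recover Orlov's description \cite{O} of the Kuznetsov component. Thm.~\ref{thm:ci} extends that description, together with the rectangular collection, to any Picard number.

\begin{thebibliography}{BDFIK}

\bibitem[BDFIK]{BDFIK} M.~Ballard, D.~Deliu, D.~Favero, M.~U.~Isik, L.~Katzarkov, \emph{Homological projective duality via variation of geometric invariant theory quotients}, J. Eur. Math. Soc. 19 (2017).

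\bibitem[BFK]{BFK} M.~Ballard, D.~Favero, L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019).

\bibitem[BBF]{BBF} M.~Bernardara, M.~Bolognesi, D.~Faenzi, \emph{Homological projective duality for determinantal varieties}, arXiv:1410.7803.

\bibitem[CT]{CT} F.~Carocci, Z.~Turcinovic, \emph{Homological projective duality for linear systems with base locus}, arXiv:1511.09398.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, AMS, 2011.

\bibitem[FK]{FK} D.~Favero, T.~Kelly, \emph{Fractional Calabi--Yau categories from Landau--Ginzburg models}, Algebr. Geom. 5 (2018).

\bibitem[GKZ]{GKZ} I.~Gelfand, M.~Kapranov, A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

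\bibitem[HLP]{HLP} D.~Halpern-Leistner, D.~Pomerleano, \emph{Equivariant Hodge theory and noncommutative geometry}, Geom. Topol. 24 (2020).

\bibitem[HM]{HM} A.~Hattori, M.~Masuda, \emph{Elliptic genera, torus orbifolds and multi-fans}, Internat. J. Math. 16 (2005).

\bibitem[I]{I} M.~U.~Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013).

\bibitem[JL]{JL} Q.~Jiang, N.~C.~Leung, \emph{Categorical duality between joins and intersections}, arXiv preprint (2018).

\bibitem[Ka]{Kaw} Y.~Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. 54 (2006).

\bibitem[KO]{KO} K.~Kawatani, S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

\bibitem[K07]{K07} A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. IH\'ES 105 (2007).

\bibitem[K08]{K08} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).

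\bibitem[K19]{K19} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. 753 (2019).

\bibitem[KP]{KP} A.~Kuznetsov, A.~Perry, \emph{Categorical joins}, J. Amer. Math. Soc. 34 (2021).

\bibitem[N]{N} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. 9 (1996).

\bibitem[O]{O} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in Algebra, Arithmetic, and Geometry II, Progr. Math. 270, 2009.

\bibitem[P]{P} A.~Perry, \emph{Noncommutative homological projective duality}, Adv. Math. 350 (2019).

\bibitem[R15]{R} J.~V.~Rennemo, \emph{The homological projective dual of $\mathrm{Sym}^2\,\PP(V)$}, arXiv:1509.04107.

\bibitem[R17]{R2} J.~V.~Rennemo, \emph{The fundamental theorem of homological projective duality via variation of GIT stability}, arXiv:1705.01437.

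\bibitem[S]{S} I.~Shipman, \emph{A geometric approach to Orlov's theorem}, Compos. Math. 148 (2012).

\end{thebibliography}
\end{document}
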